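\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fsl{{\mathfrak{sl}}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Com{\operatorname{Com}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\pagestyle{plain}

\title{Odake's algebra as a commutant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

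\begin{abstract}
Creutzig and Linshaw showed that Odake's algebra $\cO$ and the affine vertex algebra $V_{-3/2}(\fsl_2)$ are mutual commutants inside the $\fsl_2[t]$-invariant part of the rank $3$ $bc\beta\gamma$-system. We give a self-contained proof that uses no character formula, no simplicity theorem, and no table of operator products beyond the $N=2$ relations. The shift operator of the boson-fermion correspondence gives one list of monomials spanning both $\cO$ and a subalgebra of the commutant. Evaluating their leading terms at nonzero elements of $\fsl_2$ shows that the monomials are independent. Evaluating at semisimple elements shows that they span the whole commutant.
\end{abstract}

\maketitle

\section{Introduction}

The fields of a vertex algebra $\cV$ that commute with a given subalgebra $\cA$ form the \emph{commutant} $\Com(\cA,\cV)$ \cite{FZ,GKO}. Two subalgebras are a \emph{Howe pair} if each is the commutant of the other. It is often easy to write down elements of a commutant, and much harder to prove that they generate it.

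Let $\fg=\fsl_2$, and let $\cW=\cS\otimes\cE$ be the tensor product of the $\beta\gamma$-system and the $bc$-system of the adjoint module. It carries $\fg$-currents of level zero. Consider
$$\cC=\Com(\cS^{\fg[t]},\cW^{\fg[t]}).$$
The main theorem of Creutzig and Linshaw \cite[Theorem 5.3]{CL} says that \emph{$\cC$ is strongly generated by eight fields $F,L,G,\bar G,X,\bar X,Y,\bar Y$ and is isomorphic to Odake's algebra $\cO$}. The latter is the extension of the $N=2$ superconformal algebra of central charge $9$ attached to Calabi-Yau threefolds \cite{OI}. They conclude that \emph{$V_{-3/2}(\fsl_2)$ and $\cO$ are a Howe pair in $\cW^{\fg[t]}$}. Both statements are proved here, as Theorems \ref{main} and \ref{howe}.

The proof in \cite{CL} starts from a known Howe pair in $\cS$ and verifies all operator products of the eight fields. It computes the character of $\cC$ using the simplicity of $V_{-4}(\fsl_2)$ \cite{GK}, and compares the result with Odake's character formula \cite{OII}. It also needs the simplicity of $\cO$, which is deduced from Odake's decomposition of $\cO$ and the simplicity of the $N=2$ vacuum module.

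We assume none of these results. The fields $X,\bar X$ are built from $F$ and an invertible shift operator $S$, so any suitable $N=2$ algebra $\cN$ generates with them the space $\sum_m S^m\cN$. This gives the same spanning monomials in $\cO$ and in a subalgebra of $\cC$. Their leading terms are polynomial maps $\fg[[t]]\to\cE$, and the theorem reduces to Lemma \ref{key}, an elementary statement about the values of these maps. The only background we need is Wick's theorem, the Poincar\'e-Birkhoff-Witt (PBW) theorem, the boson-fermion correspondence, the Sugawara and coset constructions, Witt's theorem, and Hartogs' theorem.

Several ingredients have earlier sources. The generators, and the passage to $V_{-4}(\fsl_2)\otimes\cE$, are taken from \cite{CL}. The Howe pair in $\cS$ is due to Linshaw and Lian-Linshaw (see \cite{LL} and \cite[Section 4]{CL}). The use of leading terms and arc spaces to study commutants comes from \cite{LL,LSSII}, and was applied to a different realization of $\cO$ in \cite{LS}. Lemma \ref{jets} and its proof follow \cite{EF,LSSI}. The $N=2$ structure of Lemma \ref{n2} belongs to a family known from BRST theory \cite{F,IR}. Conjugation by $S$ is spectral flow \cite{SS}, whose role for $\cO$ appears in \cite{OII,CL}; compare also \cite{B}. Finally, the idea of controlling equivariant maps on $\fg$ by their values at regular elements is Kostant's \cite{Ko}. Our contribution is Lemma \ref{key} and its use to obtain the generators and the isomorphism together.

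\section{Vertex algebras}

We follow the conventions of \cite{K}. Vertex algebras may have an odd part, brackets are superbrackets, $1$ is the vacuum, and $a(z)=\sum_n a_{(n)}z^{-n-1}$. We often use the commutator formula
$$[a_{(m)},a'_{(n)}]=\sum_{j\ge0}\binom mj (a_{(j)}a')_{(m+n-j)},$$
which shows in particular that $a_{(0)}$ is a derivation. A set of fields \emph{strongly generates} a vertex algebra if words in their negative modes, applied to $1$, span it.

Identify $\fg$ with $\C^3$, with the cross product as bracket and with orthonormal basis $e_1,e_2,e_3$. The dot product is then $-2$ times the normalized Killing form. We use dot and cross products for triples of fields as well.

\begin{example}[Affine vertex algebras]
The universal affine vertex algebra $V_k(\fg)$ is freely generated by currents $A_1,A_2,A_3$ with
$$A_i(z)A_j(w)\sim-\tfrac k2\,\delta_{ij}(z-w)^{-2}+\sum_l\epsilon_{ijl}A_l(w)(z-w)^{-1}.$$
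For $k\ne-2$ its Sugawara vector is $-\frac1{k+2}\no{A\cdot A}$, of central charge $\frac{3k}{k+2}$.
\end{example}

\begin{example}[$\beta\gamma$ and $bc$ systems]
The algebra $\cS$ has even generators $\beta_i,\gamma_i$, and $\cE$ has odd generators $b_i,c_i$, for $i=1,2,3$. The defining nonzero contractions are
$$\beta_i(z)\gamma_i(w)\sim(z-w)^{-1},\qquad b_i(z)c_i(w)\sim(z-w)^{-1}.$$
Put
$$F=\no{c\cdot b},\qquad X=\no{c_1c_2c_3},\qquad \bar X=\no{b_1b_2b_3},\qquad L_\cE=-\no{b\cdot\partial c}-\tfrac12\partial F.$$
The conformal vector $L_\cE$ has central charge $3$ and gives $b_i,c_i$ weight $\frac12$. The eigenvalue of $F_{(0)}$ is called the \emph{charge}; it is $1$ on $c_i$ and $-1$ on $b_i$.

Write $\cE=\cE_1\otimes\cE_2\otimes\cE_3$ and $F_i=\no{c_ib_i}$. The boson-fermion correspondence \cite[Sections 5.1, 5.2]{K} provides an odd invertible operator $S_i$ on $\cE_i$ which raises the charge by one and commutes with $F_{i(n)}$ for $n\neq0$. It says that $\cE_i$ is a direct sum of Heisenberg Fock spaces,
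\begin{equation}\label{fock}
\cE_i=\bigoplus_{m\in\Z}S_i^m\,\C[F_{i(-1)},F_{i(-2)},\dots]\,1,
\end{equation}
that $S_i^m1$ has weight $m^2/2$, and that $c_i(z)=\Gamma(S_i,F_i)$ and $b_i(z)=\Gamma(S_i^{-1},-F_i)$, where
$$\Gamma(S,F)=S\,z^{F_{(0)}}\exp\Big(\sum_{n>0}F_{(-n)}\frac{z^n}{n}\Big)\exp\Big(-\sum_{n>0}F_{(n)}\frac{z^{-n}}{n}\Big).$$
Let $S=S_1S_2S_3$. Odd operators on different factors anticommute, so
\begin{gather}
X(z)=\Gamma(S,F),\qquad \bar X(z)=-\Gamma(S^{-1},-F),\label{vertex}\\
c_i(z)S=zSc_i(z),\qquad b_i(z)S=z^{-1}Sb_i(z),\qquad F(z)S=S\big(F(z)+3z^{-1}\big).\label{shift}
\end{gather}
\end{example}

\begin{example}[Odake's algebra]
Fields $F,L,G,\bar G$ satisfy the \emph{$N=2$ relations} if $L$ is a Virasoro element of central charge $9$, the fields $F,G,\bar G$ are primary of weights $1,\frac32,\frac32$, and
\begin{gather*}
F(z)F(w)\sim3(z-w)^{-2},\qquad G(z)G(w)\sim0,\qquad\bar G(z)\bar G(w)\sim0,\\
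F(z)G(w)\sim G(w)(z-w)^{-1},\qquad F(z)\bar G(w)\sim-\bar G(w)(z-w)^{-1},\\
G(z)\bar G(w)\sim3(z-w)^{-3}+F(w)(z-w)^{-2}+\big(L+\tfrac12\partial F\big)(w)(z-w)^{-1}.
\end{gather*}
Let $\cH$ be the Heisenberg algebra on $\alpha_i^\pm$ with $\alpha_i^+(z)\alpha_j^-(w)\sim\delta_{ij}(z-w)^{-2}$. The standard free field solution of these relations in $\cH\otimes\cE$ consists of $F$ and
$$G'=c\cdot\alpha^+,\qquad\bar G'=b\cdot\alpha^-,\qquad L'=\no{\alpha^+\cdot\alpha^-}+L_\cE.$$
By definition, $\cO$ is the subalgebra generated by $G',\bar G',X,\bar X$. (The names $b$ and $c$ are exchanged relative to \cite[Example 2.3]{CL}.)
\end{example}

\subsection{The commutant construction}
By Wick's theorem,
$$J=\beta\times\gamma,\qquad\theta=-b\times c,\qquad I=J+\theta$$
are $\fg$-currents of levels $-4$, $4$ and $0$, under which $\beta,\gamma,b,c$ transform as vectors. The algebras $\cS^{\fg[t]}$ and $\cW^{\fg[t]}$ are the commutants of $J$ in $\cS$ and of $I$ in $\cW$. Let $\Theta\subset\cS$ be the subalgebra generated by $J$. The fields
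$$v^+=\tfrac12\,\gamma\cdot\gamma,\qquad v^0=\no{\beta\cdot\gamma},\qquad v^-=-\tfrac12\,\beta\cdot\beta$$
commute with $J$, and are $\fsl_2$-currents of level $-\frac32$ in the root basis.

\section{Some general features of extensions of the $N=2$ algebra}

Let $\cB$ be a purely even vertex algebra, and let $S$ act on the second factor of $\cB\otimes\cE$. Call odd fields $G,\bar G\in\cB\otimes\cE$ a \emph{compatible pair} if, together with $F$ and $L=G_{(0)}\bar G-\frac12\partial F$, they satisfy the $N=2$ relations, and if
\begin{equation}\label{flow}
G(z)S=zSG(z),\qquad\bar G(z)S=z^{-1}S\bar G(z).
\end{equation}
For example, $G',\bar G'$ are compatible by \eqref{shift}. Given a compatible pair, put $Y=\frac12\bar G_{(0)}X$ and $\bar Y=\frac12G_{(0)}\bar X$.

For a field $A$ and a partition $\lambda$, write $A_{-\lambda}=A_{(-\lambda_1)}A_{(-\lambda_2)}\cdots$. Define
\begin{equation}\label{monomials}
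w_{\lambda,\mu}=S^m\,L_{-\lambda}\,F_{-\kappa}\,G_{-\sigma}\,\bar G_{-\tau}\,1,\qquad\mu=(m,\kappa,\sigma,\tau),
\end{equation}
where $m\in\Z$, $\lambda$ and $\kappa$ are partitions, and $\sigma$ and $\tau$ are partitions with distinct parts.

\begin{prop}\label{span}
For any compatible pair, the subalgebra $\cA$ generated by $G,\bar G,X,\bar X$ is spanned by the $w_{\lambda,\mu}$, and is strongly generated by $F,L,G,\bar G,X,\bar X,Y,\bar Y$.
\end{prop}

\begin{proof}
The subalgebra $\cN$ generated by $G,\bar G$ contains $F$ and $L$. By PBW, the $w_{\lambda,\mu}$ span $\sum_mS^m\cN$. This space is stable under $S^{\pm1}$, and under the modes of $F,G,\bar G$ by \eqref{shift} and \eqref{flow}. By \eqref{vertex} it is stable under the modes of $X,\bar X$, so it contains $\cA$. It remains to show that $S^m\cN$ is spanned by words in negative modes of the eight fields, applied to $1$. We treat $m\ge0$; for $m\le0$, exchange barred and unbarred fields.

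Let $\cP$ be the subalgebra generated by $X$ and $Y$. It contains $S^m1$, since \eqref{vertex} gives $S^{m+1}1=X_{(-3m-1)}S^m1$. From $X=S1$ and \eqref{flow} we get $2Y=S\bar G$ and, modulo terms regular in $z$,
\begin{align*}
G(z)X&=zSG(z)1\sim0,& 2G(z)Y&=zSG(z)\bar G\sim3Xz^{-2}+(\partial X)z^{-1},\\
\bar G(z)X&=z^{-1}S\bar G(z)1\sim2Yz^{-1},& 2\bar G(z)Y&=z^{-1}S\bar G(z)\bar G\sim0.
\end{align*}
Here we used $SF=\partial X$ and $\bar G_{(-1)}\bar G=0$. Hence $\cP$ is stable under the nonnegative modes of $G,\bar G$. It is then stable under those of $F$ and $L$, which are linear combinations of the brackets $[G_{(i)},\bar G_{(j)}]$ with $i,j\geq 0$.

Moreover, $\cP$ is supercommutative. Indeed, $X(z)X$ is regular, and by \eqref{vertex} the series $2X(z)Y=X(z)S\bar G$ has only powers $z^n$ with $n\geq2$. It follows that $2Y_{(n)}Y=[\bar G_{(0)},X_{(n)}]Y=0$ for $n\ge0$. Thus $X$ and $Y$ strongly generate $\cP$.

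By \eqref{flow}, $S^m\cN$ is generated from $S^m1$ by modes of $G,\bar G$. Use PBW for the Lie superalgebra of modes of $F,L,G,\bar G$ to move all nonnegative modes to the right. These send $S^m1$ into $\cP$, and only negative modes remain.
\end{proof}

\section{Leading terms and the $\beta\gamma$-system}

Let $\cB$ be one of $\cS$, $V_k(\fg)$, $\cH$, with generators $a_1,\dots,a_N$, and filter it by degree in these generators. By PBW, the associated graded algebra is the ring of polynomial functions of $x=\sum_{j\ge0}x_jt^j\in\C^N[[t]]$. The mode $a_{i(-j-1)}$, for $j\geq 0$, acts as multiplication by the $i$th coordinate of $x_j$, while nonnegative modes do not raise the degree. We give $\cE$ degree zero. The leading term of a nonzero element of $\cB\otimes\cE$ is then a homogeneous polynomial map $\C^N[[t]]\to\cE$, called its \emph{symbol}. Elements with linearly independent symbols are linearly independent.

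We need the invariant polynomials for the following three actions of a connected group $H$ on a vector space $W$, each with an invariant quadratic map $p:W\to\C^r$.
\begin{enumerate}[(a)]
\item $H=SO_3$, $W=\fg$, and $p(x)=x\cdot x$.
\item $H=SO_3$, $W=\fg\oplus\fg$, and $p(x,x')=(x\cdot x,\ x\cdot x',\ x'\cdot x')$.
\item $H=SL_2$, $W=\fg\otimes\C^2=\fg\oplus\fg$, and $p(x,x')=x\times x'$.
\end{enumerate}

\begin{lemma}\label{jets}
Let $\fh$ be the Lie algebra of $H$. In each case, the coefficients of the series $p(x)$, for $x\in W[[t]]$, are algebraically independent and generate the ring of $\fh[t]$-invariant polynomials on $W[[t]]$.
\end{lemma}

\begin{proof}
Let $U\subset W$ consist of the nonzero vectors in case (a), and of the linearly independent pairs in cases (b) and (c). On $U$ the map $p$ is a submersion. Its image $p(U)$ is $\C$ in case (a) and $\C^3\setminus\{0\}$ otherwise. Over a dense Zariski open set $Z\subset p(U)$, each fiber of $p$ is a single $H$-orbit. In cases (a) and (b), take the nondegenerate Gram matrices and use Witt's theorem, correcting the determinant by a reflection. In case (c), the fiber over $y\ne0$ consists of the bases of $y^\perp$ with a given area.

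Work modulo $t^{n+1}$, and let $p_n$ be the induced map. For $j\ge1$, the coefficient of $t^j$ in $p(x)$ is $dp_{x_0}(x_j)$ plus a function of $x_0,\dots,x_{j-1}$. So $p_n$ is a submersion from $\{x:x_0\in U\}$ onto $\{y:y_0\in p(U)\}$, which proves the algebraic independence. If $y_0\in Z$, the fiber over $y$ is a tower of affine bundles over an orbit $Hx_0$. It is therefore connected, of dimension $(n+1)\dim Hx_0$. At a point $x$ of the fiber, choose $\xi_a\in\fh$ so that the $\xi_ax_0$ are a basis of $\fh x_0$. The tangent vectors $t^j\xi_ax$, $0\le j\le n$, are independent, so they span the tangent space.

Thus a homogeneous invariant polynomial $f$ is constant on these fibers. Composing $f$ with local holomorphic sections of $p_n$ gives functions that agree on the dense set $\{y_0\in Z\}$. They patch to a holomorphic function $g$ on $\{y_0\in p(U)\}$ with $f=g\circ p_n$. By Hartogs' theorem $g$ is entire, and being homogeneous it is a polynomial.
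\end{proof}

\begin{prop}\label{bg}
The algebra $\cS^{\fg[t]}$ is generated by $v^\pm,v^0$ and is isomorphic to $V_{-3/2}(\fsl_2)$. Its commutant in $\cS$ is $\Theta$, and $\Theta\cong V_{-4}(\fg)$. Consequently $\cC$ is the commutant of $I$ in $\Theta\otimes\cE$.
\end{prop}

\begin{proof}
The nonnegative modes of $J$ preserve the filtration of $\cS$, and act on symbols through the $\fh[t]$-action of case (b). By Lemma \ref{jets}, the symbol of an element of $\cS^{\fg[t]}$ is a polynomial in the symbols of $v^\pm,v^0$ and their derivatives. Subtracting the corresponding normally ordered polynomial lowers the degree, so these fields generate $\cS^{\fg[t]}$ by induction. They do so freely, by algebraic independence. Exchanging the roles of $J$ and $v^\pm,v^0$ and using case (c) proves the second assertion. The last follows because $\Com(\cS^{\fg[t]},\cW)=\Theta\otimes\cE$.
\end{proof}

\section{The Odake algebra structure}

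From now on we work in $\Theta\otimes\cE$. Define
$$G=c\cdot\big(J+\tfrac12\theta\big),\qquad\bar G=b\cdot\big(J+\tfrac12\theta\big).$$
These are the fields $G,\bar G$ of \cite{CL} in an orthonormal basis, and $X,\bar X$ agree with the fields there up to nonzero scalars.

\begin{lemma}\label{n2}
The fields $F,G,\bar G,X,\bar X$ lie in $\cC$. The pair $G,\bar G$ is compatible, with
\begin{equation}\label{vir}
L=\tfrac12\no{J\cdot J}+\tfrac12\no{I\cdot I}+L_\cE.
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta_i$ does not involve $b_i$ or $c_i$, each monomial in $G$ or $\bar G$ is a product of mutually supercommuting fields. Hence \eqref{shift} gives \eqref{flow}, and the operator products with $F$ are as required. For the same reason, $G$ and $\bar G$ are primary of weight $\frac32$ for the conformal vector $T=\frac12\no{J\cdot J}+L_\cE$, which has central charge $6+3=9$. Note that the automorphism $b_i\leftrightarrow c_i$ fixes $\theta$ and exchanges $G$ and $\bar G$.

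The five fields are $SO_3$-invariant, so they are killed by $I_{i(0)}$. For $n\geq 1$, weight and charge leave only $I_{i(1)}F$, $I_{i(1)}G$ and $I_{i(1)}\bar G$ to check. The first is an invariant linear function of $e_i$, hence zero. Using $c_{k(0)}\theta_j=-\sum_l\epsilon_{jkl}c_l$, we find
$$I_{i(1)}(c\cdot J)=2c_i,\qquad I_{i(1)}(c\cdot\theta)=\sum_{j,k}\epsilon_{ijk}\,c_{k(0)}\theta_j-2c_i=-4c_i.$$
So $I_{i(1)}G=0$, and likewise $I_{i(1)}\bar G=0$. All five fields therefore lie in $\cC$.

Next, $b_{i(k)}G=\delta_{k,0}I_i$ for $k\ge0$. Since $G$ commutes with $I$, for $k,n\ge0$ we have
$$b_{i(k)}G_{(n)}G=I_{i(k+n)}G-\delta_{k,0}\,G_{(n)}I_i=0.$$
Thus $G_{(n)}G$ involves no $c_i$. It has charge $2$, so it vanishes. By symmetry $\bar G_{(n)}\bar G=0$.

Finally, write $2\bar G=\no{b\cdot I}+b\cdot J$. The odd derivation $G_{(0)}$ acts by
$$b\mapsto I,\qquad I\mapsto0,\qquad J\mapsto-c\times J+2\partial c.$$
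Since $b\cdot(c\times J)=-\theta\cdot J$, we obtain
$$2G_{(0)}\bar G=\no{I\cdot I}+\no{I\cdot J}-\theta\cdot J-2\no{b\cdot\partial c}=\no{I\cdot I}+\no{J\cdot J}-2\no{b\cdot\partial c},$$
which is \eqref{vir}. So $L$ is $T$ minus the Sugawara vector of $I$. By the coset construction \cite{GKO}, it is a Virasoro element of central charge $9-0$, and it acts on $\cC$ as $T$ does. In particular $F,G,\bar G$ are primary of the required weights. The remaining products follow from $G_{(n+1)}\bar G=F_{(1)}G_{(n)}\bar G$, which gives $G_{(1)}\bar G=F$, $G_{(2)}\bar G=3$, and zero thereafter.
\end{proof}

We now compute symbols, using the filtration of $\Theta\cong V_{-4}(\fg)$ by degree in $J$. They are maps $f:\fg[[t]]\to\cE$. For $x\in\fg[[t]]$, define operators on $\cE$ by
$$c^x_{(n)}=\sum_{j\ge0}x_j\cdot c_{(n+j)},\qquad b^x_{(n)}=\sum_{j\ge0}x_j\cdot b_{(n+j)},\qquad\theta^x_{(n)}=\sum_{j\ge0}x_j\cdot\theta_{(n+j)},$$
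and write $x\cdot x=\sum_{j\ge1}\ell_j(x)t^{j-1}$. The leading terms of $G,\bar G,L$ are $c\cdot J$, $b\cdot J$, $J\cdot J$. Hence $G_{(n)}$ and $\bar G_{(n)}$ raise the degree by at most one, and act on leading terms by $c^x_{(n)}$ and $b^x_{(n)}$. Similarly $L_{(-j)}$, for $j\geq 1$, raises the degree by at most two and acts as multiplication by $\ell_j$. The leading term of $w_{\lambda,\mu}$ is therefore $\ell_\lambda u_\mu$, where
$$\ell_\lambda=\ell_{\lambda_1}\ell_{\lambda_2}\cdots,\qquad u_\mu(x)=S^m\,F_{-\kappa}\,c^x_{-\sigma}\,b^x_{-\tau}\,1.$$

The nonnegative modes of $I$ preserve the filtration. So the leading term $f$ of any element of $\cC$ is \emph{equivariant}, meaning that
\begin{equation}\label{equiv}
\theta^\xi_{(0)}f(x)=df_x(\xi\times x)\qquad\text{for all }\xi,x\in\fg[[t]].
\end{equation}
Taking $\xi=t^nx$, we see that $f(x)$ lies in
$$K_x=\{v\in\cE:\ \theta^x_{(n)}v=0\text{ for all }n\ge0\}.$$
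By Proposition \ref{span} and Lemma \ref{n2}, this applies in particular to $f=u_\mu$.

\begin{lemma}\label{key}
If $x_0\ne0$, the vectors $u_\mu(x)$ are linearly independent. If $x_0\cdot x_0\ne0$, they form a basis of $K_x$.
\end{lemma}

\begin{proof}
Suppose first that $x=x_0\neq 0$ is constant. Choose a basis $v_1=x,v_2,v_3$ of $\fg$ with $v_3\cdot x=0$, and let $b_i,c_i$ now denote the generators attached to this basis and its dual. This change preserves $F$ and rescales $X$, so by \eqref{vertex} it only rescales $S$. We have $x\cdot b=b_1$, and $x\cdot c$ is a nonzero combination of $c_1$ and $c_2$. The vectors
$$e_{\sigma,\tau}=c^x_{-\sigma}\,b^x_{-\tau}\,1$$
are therefore linearly independent elements of $\cE_1\otimes\cE_2$. The eigenvalue of $F_{3(0)}$ on $u_\mu(x)$ is $m$, so it suffices to prove independence for a fixed $m$. As $S$ is invertible, we may take $m=0$. Since $F=F_1+F_2+F_3$, the part of $F_{-\kappa}e_{\sigma,\tau}$ of highest degree in the modes of $F_3$ is $e_{\sigma,\tau}\otimes(F_3)_{-\kappa}1$. These vectors are independent by \eqref{fock}.

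If moreover $x\cdot x\ne0$, take $v_2,v_3$ to be the root vectors of $\operatorname{ad}x$. Both are orthogonal to $x$, so $x\cdot c$ is a multiple of $c_1$ and the $e_{\sigma,\tau}$ form a basis of $\cE_1$. Also $x\cdot\theta$ is a nonzero multiple of $F_2-F_3$. By \eqref{fock}, the commutant of this current is
$$K_x=\sum_m(S_2S_3)^m\,\C\big[(F_2+F_3)_{(-k)}:k\geq1\big]\,\cE_1=\sum_mS^m\,\C\big[F_{(-k)}:k\geq1\big]\,\cE_1.$$
The second equality holds because $S_1^{\pm1}$ and the modes of $F_1$ preserve $\cE_1$. The right side is the span of the $u_\mu(x)$.

For general $x$, the operators $b^x_{(n)},c^x_{(n)},\theta^x_{(n)}$ differ from those for $x_0$ by terms of lower weight. On each charge eigenspace, $S$ shifts weights by a constant. Hence
\begin{equation}\label{tri}
u_\mu(x)=u_\mu(x_0)+(\text{terms of lower weight}),
\end{equation}
where $u_\mu(x_0)$ is homogeneous of a weight $d_\mu$ that does not depend on $x_0$. This proves independence. If $x_0\cdot x_0\ne0$ and $v\in K_x$, the component of $v$ of highest weight lies in $K_{x_0}$, so it is a combination of the $u_\mu(x_0)$. Subtract the same combination of the $u_\mu(x)\in K_x$ and use induction on the weight.
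\end{proof}

\begin{thm}\label{main}
The commutant $\cC$ is strongly generated by $F,L,G,\bar G,X,\bar X,Y,\bar Y$, and the $w_{\lambda,\mu}$ form a basis of it. There is an isomorphism $\cC\to\cO$ sending $G,\bar G,X,\bar X$ to $G',\bar G',X,\bar X$.
\end{thm}

\begin{proof}
\emph{Independence.} By Lemma \ref{key} and the algebraic independence of the $\ell_j$, the maps $\ell_\lambda u_\mu$ are linearly independent. Hence so are the $w_{\lambda,\mu}$. Let $w'_{\lambda,\mu}\in\cO$ be the monomials \eqref{monomials} for the pair $G',\bar G'$. Their leading terms are functions of two series $x^+,x^-$, corresponding to $\alpha^+,\alpha^-$. On setting $x^+=x^-=x$, they become the same maps $\ell_\lambda u_\mu$. So the $w'_{\lambda,\mu}$ are independent too, and by Proposition \ref{span} they form a basis of $\cO$.

\emph{Spanning.} Let $f$ be the symbol of a nonzero $v\in\cC$. Its values lie in the finite-dimensional space $\cE_{\le d}$ of vectors of weight at most $d$, for some $d$. Consider the $u_\mu$ with $d_\mu\le d$, which are finite in number by Lemma \ref{key}. These maps and $f$ depend only on $x$ modulo $t^{n+1}$, for some $n$.

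Over the open set $\Omega=\{x_0\ne0\}$ of $\fg[t]/t^{n+1}$, Lemma \ref{key} says that these $u_\mu$ are a frame for a subbundle of $\Omega\times\cE_{\le d}$. By the same lemma and \eqref{tri}, $f$ takes values in this subbundle over the dense set $\{x_0\cdot x_0\ne0\}$, hence over all of $\Omega$. Thus
$$f=\sum_\mu f_\mu u_\mu$$
with $f_\mu$ regular on $\Omega$. The complement of $\Omega$ has codimension $3$, so each $f_\mu$ is a polynomial. Applying \eqref{equiv} to $f$ and to the $u_\mu$ gives $\sum_\mu (df_\mu)_x(\xi\times x)\,u_\mu(x)=0$, so each $f_\mu$ is $\fg[t]$-invariant. By case (a) of Lemma \ref{jets}, it is a polynomial in the $\ell_j$.

Therefore $f$ is a linear combination of the $\ell_\lambda u_\mu$ of the same degree as $f$. Subtracting the corresponding combination of the $w_{\lambda,\mu}\in\cC$ from $v$ lowers its degree. By induction the $w_{\lambda,\mu}$ span $\cC$, and strong generation follows from Proposition \ref{span}.

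\emph{The isomorphism.} Take $\cB$ to be the direct product $\Theta\times\cH$. The fields $(G,G')$ and $(\bar G,\bar G')$ are a compatible pair in
$$\cB\otimes\cE=(\Theta\otimes\cE)\times(\cH\otimes\cE).$$
By Proposition \ref{span}, the subalgebra $\cA$ that they generate with $X,\bar X$ is spanned by the pairs $(w_{\lambda,\mu},w'_{\lambda,\mu})$. The two projections are vertex algebra homomorphisms, and they carry this spanning family to bases of $\cC$ and of $\cO$. Hence $\cC\cong\cA\cong\cO$.
\end{proof}

\begin{thm}\label{howe}
The subalgebras $\cS^{\fg[t]}\cong V_{-3/2}(\fsl_2)$ and $\cC\cong\cO$ are a Howe pair in $\cW^{\fg[t]}$.
\end{thm}

\begin{proof}
By Proposition \ref{bg} and Theorem \ref{main}, we need only show that a nonzero $v\in\cW^{\fg[t]}$ commuting with $\cC$ lies in $\cS$. Such a $v$ commutes with $L$ and with $I$, so \eqref{vir} gives
$$\tfrac12(\no{J\cdot J})_{(0)}v+(L_\cE)_{(0)}v=0.$$
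Grade $\cS\otimes\cE$ by the weight of the second factor. The first operator preserves this grading, and the second, which is $1\otimes\partial$, raises it by one. So $1\otimes\partial$ kills the top component of $v$. The kernel of $\partial$ on $\cE$ is central, hence equal to $\C1$. The top component therefore has weight zero, and $v\in\cS$.
\end{proof}

\begin{remark}
Odake's formulas can be recovered from the basis. It shows that $\cO=\bigoplus_mS^m\cN$, with $\cN$ the universal $N=2$ algebra of central charge $9$. Put
$$P=\prod_{n\ge1}\frac{(1+zq^{n-1/2})(1+z^{-1}q^{n-1/2})}{(1-q^n)^2}.$$
Counting the monomials \eqref{monomials} by weight and charge, and then summing by parts, gives
\begin{align*}
\operatorname{ch}\cO&=P\sum_{m\in\Z}q^{m^2}z^{2m}\Big(\frac1{1+zq^{m+1/2}}-\frac1{1+zq^{m-1/2}}\Big)\\
&=P\sum_{m\in\Z}q^{m^2}z^{2m}\big(1-zq^{m+1/2}\big),
\end{align*}
which is the character formula of \cite{OII}.
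\end{remark}

\end{document}
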